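\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[subsection]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\sW}{\mathsf W}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{R\mathcal Hom}

\title[Semi-infinite cohomology and the base affine space]{Semi-infinite cohomology of $\mathcal W$-algebras and polyvector fields on the base affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the semi-infinite cohomology of all integral Fock modules for the principal $\W$-algebras of a simply-laced Lie algebra at shifted levels $\pm1$. The result is the cohomology of polyvector fields on the base affine space $G/N$, and the ground ring is $\C[G/N]$. This establishes in every rank the spectrum of the non-critical $\W$-string conjectured by Bouwknegt, McCarthy and Pilch. At the same levels, the cohomology of the modified regular representation is the space of conjugation-invariant differential forms on $G$.
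\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The modified regular representation of the Virasoro algebra pairs modules of central charges $c=13-6\varkappa-6\varkappa^{-1}$ and $26-c$. It was made into a vertex operator algebra in [FS] by means of free fields, and in [FZ] by means of intertwining operators. The total central charge $26$ is the one at which semi-infinite cohomology is defined. For generic $\varkappa$ this cohomology was shown in [FS] to be $\C[G]^G\otimes H^\bullet(\g)$, with $G=SL_2$. Both papers point to integral $\varkappa$ as a case to be understood, and [FS] also proposes to pass to $\W$-algebras.

The value $\varkappa=1$ leads to an old problem. The algebra of [FZ] still exists there [MY], and the Fock modules of central charges $1$ and $25$ are those of the two-dimensional string, whose cohomology was described in [LZ1], [Wi], [LZ2]. Let now $\g$ be any simply-laced simple Lie algebra, with weight lattice $P$, root lattice $P_0$ and simply connected group $G$. Let $F(\nu)$ and $\bar F(\mu)$ be the Fock modules of its principal $\W$-algebras at shifted levels $1$ and $-1$. The semi-infinite cohomology of the lattice vertex algebra
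\begin{equation}
\mathfrak C=\bigoplus_{\nu,\mu\in P,\ \nu-\mu\in P_0}F(\nu)\otimes\bar F(\mu)
\end{equation}
is the space of physical states of the non-critical $\W$-string. Bouwknegt, McCarthy and Pilch studied it for $\mathfrak{sl}_3$ in [BMP1], [BMP2], using resolutions suggested by computations at low levels. In [BMP3] they conjectured that for every $\g$ it is isomorphic, as a BV algebra, to $H^\bullet(\n,\C[G]\otimes\bigwedge(\g/\n))$. This is the cohomology of the sheaf of polyvector fields on $G/N$, where $N$ is a maximal unipotent subgroup. We know of no earlier computation in rank greater than two.

We prove that for every $\g$ and every $n$
\begin{equation}\label{main}
H^n(\mathfrak C)\cong\bigoplus_{p+q=n}H^q\bigl(G/N,\ {\textstyle\bigwedge^p}T_{G/N}\bigr)
\end{equation}
as $P$-graded $G$-modules, and that
\begin{equation}\label{ring}
H^0(\mathfrak C)\cong\C[G/N]
\end{equation}
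as algebras. We also compute the cohomology of the pairs of irreducible modules that make up the modified regular representation at $\varkappa=1$, and find
\begin{equation}\label{reg}
H^\bullet\Bigl(\bigoplus_{\lambda\in P_+}L(\lambda)\otimes\bar L(\lambda+2\rho)\Bigr)\cong\Omega^\bullet(G)^G .
\end{equation}
The right side consists of the conjugation-invariant differential forms. For $\mathfrak{sl}_2$ the module on the left is that of [FZ] at $\varkappa=1$, and the answer is larger than the generic one. These results hold for every BRST differential with the standard leading term, including the $\W_3$ differential of [BLNW]. We do not compare the products in positive degree or the BV operators in \eqref{main}. That part of the conjecture remains open.

The main idea is to twist the level one modules of $\hat\g$ by an arbitrary element $X\in\g$. The BRST complex then becomes an equivariant complex of coherent sheaves on $\g$. We show that the complex attached to $\bar F(\mu)$ is the direct image of a line bundle under the Springer map. Its fibre at $X=0$ gives \eqref{main}.

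Several ingredients come from earlier work. The twist is Li's [Li], and the filtration argument follows [FGZ], [BMP1]. The direct images in question were studied by Bezrukavnikov [B]. The principle that Wakimoto modules correspond to line bundles goes back to [AB], and a link between $\W$-modules and coherent sheaves is to be expected from [DR], [CD]. The reduction to root hyperplanes is modelled on [GR]. A relation between the Brylinski filtration and Verma modules of $\W$-algebras appears in [GSV]. Dhillon [D] defined a semi-infinite cohomology functor for $\W$-algebras by categorical methods. We work with a BRST complex instead, and take from [D] only the linkage principle and the embeddings of Verma modules.

Section 2 recalls what we need about modules. In Section 3 we pair Verma modules with dual Verma modules. Section 4 introduces the twisted family and the sheaves, and Section 5 proves \eqref{main}. Section 6 treats \eqref{ring} and \eqref{reg}. We know of no published proof that a BRST differential exists in every rank, so one is supplied in Section 7.

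\section{Verma modules and Fock modules}

Let $\g$ have rank $r$, roots $\Sigma$, Weyl group $\sW$ and $d$ positive roots. We normalize $(\alpha,\alpha)=2$ and identify $\h^*$ with $\h$. The irreducible $G$-module with highest weight $\lambda\in P_+$ is $E_\lambda$. The degrees $s_1,\dots,s_r$ of the basic invariants satisfy $\sum(s_i-1)=d$ and $\sum\binom{s_i}2=2|\rho|^2$.

Let $\W$ and $\bar\W$ be the universal principal $\W$-algebras with $k+h^\vee=1$ and $-1$. Each is freely generated by fields of weights $s_i$ and embeds in a Heisenberg vertex algebra of rank $r$; see [FB], [Ar]. In the notation of [BMP1] we put
$$F(\nu)=F(\nu,0),\qquad \bar F(\mu)=F(i(\mu-2\rho),2i),\qquad \nu,\mu\in\h .$$
Their lowest conformal weights are $|\nu|^2/2$ and $2|\rho|^2-|\mu|^2/2$. The vacuum modules are $F(0)$ and $\bar F(2\rho)$.

The Zhu algebra of either $\W$-algebra is $\mathcal Z=\C[\h]^{\sW}$. It acts on the top of $F(\nu)$ or $\bar F(\nu)$ by evaluation at $\nu$. It is freely generated by the zero modes of the generating fields, which have degrees $s_i$. We write $M(\nu)$, $M^\vee(\nu)$, $L(\nu)$ for the Verma, dual Verma and irreducible modules with this top, and use bars for $\bar\W$. They depend only on $\sW\nu$. There are natural maps $M(\nu)\to F(\nu)\to M^\vee(\nu)$.

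Modules may have coefficients in a commutative ring. They are graded, bounded below, and free of finite rank in each weight. The letter $h$ denotes a variable point of $\h$, and a family such as $F(\nu+h)$ is graded by the conformal weights at $h=0$. Let $p(n)$ be the number of $r$-coloured partitions of $n$.

\begin{lemma}\label{det}
At level $n$ the natural maps have, up to nonzero constants, the determinants $\prod_{\alpha>0}\prod_{a,b\ge1}\ell^{\,p(n-ab)}$, where $\ell$ is
$$
\begin{array}{ll}
(\nu,\alpha)-a+b\ \text{ for } M(\nu)\to F(\nu),&(\nu,\alpha)+a-b\ \text{ for } F(\nu)\to M^\vee(\nu),\\[2pt]
(\mu,\alpha)-a-b\ \text{ for } \bar M(\mu)\to\bar F(\mu),&(\mu,\alpha)+a+b\ \text{ for } \bar F(\mu)\to\bar M^\vee(\mu).
\end{array}
$$
\end{lemma}

\begin{proof}
This is [BMP1, Theorem 2.1] with $(\alpha_+,\alpha_-)=(1,-1)$ and $(i,i)$.
\end{proof}

\begin{lemma}\label{link}
The composition factors of $M(\nu)$ and $\bar M(\nu)$ have highest weights in $\nu+\sum\Z\alpha$, summed over the roots with $(\nu,\alpha)\in\Z$. If $\alpha$ is a root and $(\nu,\alpha)$ is an integer $\ge2$, there are proper embeddings $M(\nu)\subset M(\nu-\alpha)$ and $\bar M(\nu-\alpha)\subset\bar M(\nu)$.
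\end{lemma}

\begin{proof}
See [D, Section 2.2]. At our levels the integral Weyl group is generated by the reflections in the hyperplanes $(\,\cdot\,,\alpha)=m$, with $m\in\Z$ and $(\nu,\alpha)\in\Z$. One of them exchanges $\nu$ and $\nu-\alpha$, so these weights are comparable in the Bruhat order. The conformal weights determine the direction of the embedding.
\end{proof}

The modules $\bar M(\mu)$, $\bar F(\mu)$, $\bar M^\vee(\mu)$ are fibres of generically isomorphic families, so they have the same composition factors. For $\mu\in P$ these are one copy of $\bar L(\mu)$ and finitely many $\bar L(\mu')$ with $\mu'\in P$ and $|\mu'|<|\mu|$.

The sum $V=\bigoplus_{\nu\in P}F(\nu)$ is the sum of the integrable irreducible $\hat\g$-modules of level one, and $F(\nu)$ is its weight space of weight $\nu$ for $G$. The screening operators of $\W$ are Chevalley generators of $\g$. Hence $\W$ consists of $G$-invariant fields. By [BMP1, Theorem 2.3],
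\begin{equation}\label{dec}
V\cong\bigoplus_{\nu\in P_+}E_\nu\otimes L(\nu).
\end{equation}

\section{The BRST complex and highest weights}

Let $\Lambda$ be the vertex superalgebra generated by dual odd free fields $b_i,c^i$, $1\le i\le r$. They have weights $s_i,1-s_i$ and ghost numbers $-1,1$. As a space,
$$\Lambda={\textstyle\bigwedge}[\,b_{i,-n-1},\,c^i_{-n}\mid n\ge0\,]\,\Omega,$$
where $\Omega$ has weight $-2|\rho|^2$ and ghost number $d$.

\begin{define}\label{brst}
A \emph{BRST current} is an element $j\in\W\otimes\bar\W\otimes\Lambda$ of weight $1$ and ghost number $1$ such that $j_{(0)}j$ is a total derivative and, for some free generators $W_i,\bar W_i$,
$$j=\sum_ic^i(W_i+\bar W_i)+(\text{monomials with a derivative or at least three factors}).$$
\end{define}

Such a current exists by Proposition \ref{exist}. We fix any one. For modules $\M$ and $\bar\M$, the operator $Q=j_{(0)}$ is a differential on $C(\M,\bar\M)=\M\otimes\bar\M\otimes\Lambda$. Its cohomology is denoted by $H^\bullet(\M,\bar\M)$, and a subscript denotes the weight. The lowest weight in $C(M(\nu),\bar M(\mu))$ is $(|\nu|^2-|\mu|^2)/2$.

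\begin{lemma}\label{van}
(a) If $\M$ or $\bar\M$ is a Verma module, then $H^n(\M,\bar\M)=0$ for $n<d$. If one of them is a dual Verma module, then $H^n(\M,\bar\M)=0$ for $n>d+r$.

(b) If one is a Verma module and the other a dual Verma module, then $C(\M,\bar\M)$ is acyclic above its lowest weight.
\end{lemma}

\begin{proof}
Give a generating field of weight $w$, and all its derivatives, the \emph{degree} $2w-1$. A monomial of weight $w$ with $a$ factors and $m$ derivatives then has degree
\begin{equation}\label{deg}
2w-2m-a .
\end{equation}
Singular terms of operator products in $\W$ and $\bar\W$ lower the degree. So the degree defines filtrations of these algebras with commutative associated graded. The leading term of $j$ has degree $0$, and its other monomials have negative degree.

We filter a module so that every mode $W_{i,n}$ has degree at most $2s_i-1$. There are three cases. Any module has the trivial filtration, and the symbols of all modes are then zero. A Verma module has the PBW filtration. Its associated graded is the polynomial ring in the $W_{i,-n}$, $n>0$, and the other symbols are zero. A dual Verma module has the dual filtration. The adjoint of $W_{i,n}$ is $\pm W_{i,-n}$ plus modes of fields of smaller weight, hence of smaller degree. So the $W_{i,n}$, $n>0$, act on the associated graded as partial derivatives, and the other symbols are zero.

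Grade $\Lambda$ so that the modes of $b_i,c^i$ have degrees $\pm(2s_i-1)$. Then $Q$ preserves the resulting filtration of $C(\M,\bar\M)$, which is finite in each weight. Its symbol is $\sum c^i_{-n}(W_{i,n}+\bar W_{i,n})$. A Verma module contributes a Koszul differential, which cancels the modes $b_{i,-n}$, $n>0$, and leaves only the top of the module. A dual Verma module contributes a de Rham differential, which cancels the $c^i_{-n}$, $n>0$, in the same way. This proves (b). For (a), use the trivial filtration on the other module.
\end{proof}

On the product of the two tops with $\bigwedge[c^i_0]\Omega$, the operator $Q$ acts through the Zhu algebras. This defines a complex $K$ of free $\mathcal Z\otimes\mathcal Z$-modules, of rank $\binom ra$ in ghost number $d+a$. Its fibre at $(\nu,\mu)$ is the lowest weight subcomplex in Lemma \ref{van}(b).

\begin{lemma}\label{K}
The complex $K$ is a resolution, in ghost number $d+r$, of the ring of functions on the graph of an automorphism $\phi$ of $\h/\sW$. Both $\phi$ and $\phi^{-1}$ preserve the filtration of $\mathcal Z$ by polynomial degree. The differential of $K$ vanishes on the graph.
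\end{lemma}

\begin{proof}
Give $W_{i,0}$ and $\bar W_{i,0}$ the degree $2s_i-1$. The associated graded of $K$ is the Koszul complex of the regular sequence $W_{i,0}+\bar W_{i,0}$. So $K$ is exact below the top, and the entries $f_i$ of its last differential have symbols $\pm(W_{i,0}+\bar W_{i,0})$.

Now assign instead the degree $s_i$ to $W_i,\bar W_i,b_i$ and $-s_i$ to $c^i$. Every monomial of $j$ has weight one and contains a factor $c$, so it has degree $\le0$. Hence $f_i$ has polynomial degree at most $s_i$. It follows that $f_i$ equals $\pm(W_{i,0}+\bar W_{i,0})$ plus a polynomial of degree $\le s_i$ in generators of smaller weight. This triangular system defines $\phi$. At a point of the graph, $K$ computes Tor groups of dimensions $\binom ra$. These are the ranks of $K$, so the differential vanishes there.
\end{proof}

\begin{prop}\label{match}
The map $\phi$ is induced by an automorphism of the root system.
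\end{prop}

\begin{proof}
For $n\in\Z_{\ge0}$, let $S_n\subset\h/\sW$ be the zero set of
$$D_n(\nu)=\prod_{\alpha\in\Sigma}\bigl(n-(\nu,\alpha)\bigr).$$
Since $\sW$ is transitive on $\Sigma$, the hypersurface $S_n$ is irreducible, and $D_n$ is irreducible in $\mathcal Z$ for $n>0$.

Let $(\nu,\alpha)=n\ge2$ and $\mu=\phi(\nu)$. Suppose that $\mu$ lies on no $S_m$. Then $\bar M(\mu)$ is irreducible by Lemma \ref{link}, so it equals $\bar M^\vee(\mu)$. Lemmas \ref{van}(b) and \ref{K} give $H^\bullet(M(\nu-\alpha),\bar M(\mu))=0$ and $H^d(M(\nu),\bar M(\mu))\ne0$. Therefore
$$H^{d-1}\bigl(M(\nu-\alpha)/M(\nu),\ \bar M(\mu)\bigr)\neq0,$$
contrary to Lemma \ref{van}(a). Thus $\phi(S_n)=S_{m(n)}$ for an injective function $m(n)$ of $n\ge2$. The embeddings $\bar M(\mu)\subset\bar M(\mu+\alpha)$ give the same conclusion for $\phi^{-1}$.

For large $n$ we get $D_{m(n)}\circ\phi=\gamma D_n$. The constant $\gamma$ does not depend on $n$, because the top degree part of $D_n$ does not. Evaluating at a fixed point gives $(m(n)/n)^{2d}\to\gamma$. Injectivity forces $\gamma\ge1$, and the same argument for $\phi^{-1}$ gives $\gamma\le1$. As $D_n(\nu)=n^{2d}+O(n^{2d-2})$, we conclude that $m(n)=n$ for large $n$. Hence $D_t\circ\phi=D_t$ for all $t\in\C$.

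The preimage of the graph in $\h\times\h$ has dimension $r$. We have shown that it lies in the union of the linear subspaces $\{(\mu,\sigma\alpha)=(\nu,\alpha)\text{ for all }\alpha\}$, where $\sigma$ runs over the permutations of $\Sigma$. So it contains one of them of dimension $r$. That subspace is the graph of a linear map preserving $\Sigma$.
\end{proof}

Diagram automorphisms act on $\W$ and permute its Fock modules in the evident way. After applying one of them to $j$, \emph{we may and do assume that $\phi$ is the identity}.

\section{The twisted family and sheaves on $\g$}

Let $B=TN$ be the Borel subgroup with the negative roots. Put $\mathcal L_\mu=G\times^B\C_\mu$, so that $H^0(G/B,\mathcal L_\mu)=E_\mu$ for $\mu\in P_+$. Let $\pi$ be the natural proper map from $\tilde\g=G\times^B\mathfrak b$ to $\g\times\h$, and put
$$\tilde A_\mu=R\pi_*\mathcal L_\mu,\qquad A_\mu=\tilde A_\mu|_{h=0},\qquad\mu\in P .$$
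Restrictions are derived. Thus $A_\mu$ is the direct image of $\mathcal L_\mu$ from $\tilde{\mathcal N}=G\times^B\n$ to $\g$. All sheaves are $G$-equivariant, and we identify them with their modules of sections. Set $\mathbb D=\RHom(-,\mathcal O)[r]$.

\begin{lemma}\label{geom}
(a) For $\nu\in P_+$, the complexes $A_\nu$ and $\tilde A_\nu$ are sheaves. The space $\Hom_G(E_\lambda,\tilde A_\nu)$ is a graded free $\C[\h]$-module of rank $\dim E_\lambda[\nu]$. The degrees of its generators add up to $\sum_{\alpha>0}\sum_{a\ge1}\dim E_\lambda[\nu+a\alpha]$.

(b) $\mathbb D\tilde A_\mu\cong\tilde A_{-\mu}$. For all $\nu,\mu\in P$, the complexes $A_\nu\otimes^L_{\C[\g]}\tilde A_\mu$ and $\RHom(A_\nu,A_\mu)$ have no cohomology in negative degrees.

(c) Let $w\in\sW$, with $\alpha>0$ and $w\alpha>0$. Then $\tilde A_\mu\cong(1\times w)^*\tilde A_{w\mu}$ over the open set $\h_\alpha\subset\h$ where all roots other than $\pm\alpha$ are nonzero.

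(d) The fibre of $A_\mu$ at $0$ has in degree $n-d-r$ the cohomology
$$\bigoplus_{p+q=n}H^q\bigl(G/B,\ {\textstyle\bigwedge^p}(\g/\n)\otimes\mathcal L_{\mu-2\rho}\bigr).$$
\end{lemma}

\begin{proof}
(a) The higher cohomology of $\mathcal L_\nu$ on $\tilde{\mathcal N}$ vanishes by [Br]. The graded Nakayama lemma gives the vanishing for $\tilde A_\nu$ and the freeness. The graded multiplicity of $E_\lambda$ in $A_\nu$ is then an Euler characteristic. It is Kostant's multiplicity formula for $E_\lambda[\nu]$, with $\prod(1-e^\alpha)^{-1}$ replaced by $\prod(1-qe^\alpha)^{-1}$. Take its value and its derivative at $q=1$.

(b) The canonical bundle of $\tilde\g$ is equivariantly trivial, so Grothendieck duality gives the first claim. The Steinberg variety $\tilde{\mathcal N}\times_\g\tilde\g$ has the expected dimension $2d$, so the two smooth factors are Tor-independent. Hence $A_\nu\otimes^L\tilde A_\mu$ is the cohomology of a line bundle on this scheme. Restriction to $h=0$ lowers degrees by at most $r$, and $\RHom(A_\nu,A_\mu)=A_{-\nu}\otimes^LA_\mu[-r]$.

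(c) By the Jordan decomposition, the part of $\tilde\g$ over $\h_\alpha$ is $G\times^{TU_{-\alpha}}(\h_\alpha+\g_{-\alpha})$, where $U_{-\alpha}$ is the root subgroup. Conjugate by a representative of $w$.

(d) The variety $\tilde{\mathcal N}\subset G/B\times\g$ is the zero locus of a regular section of the bundle $\g/\n$, which has rank $d+r$ and determinant $\mathcal L_{2\rho}$. The differential of its Koszul resolution vanishes over $0\in\g$.
\end{proof}

For $X\in\g$ put
$$\mathsf E(X,z)=\exp\Bigl(\sum_{n\ge1}\frac{X_{(n)}}{-n}(-z)^{-n}\Bigr),\qquad Y^X(u,z)=Y(\mathsf E(X,z)u,z).$$
For $u\in\W$, the modes of $Y^X(u,z)$ on $V$ are polynomial and $G$-equivariant in $X$. They shift the original grading of $V$ as usual. For $X=h\in\h$ they define the module $\bigoplus_\nu F(\nu+h)$. By equivariance, the module axioms hold for every semisimple $X$, and by density for every $X$. We obtain an equivariant $\W$-module $\mathbb V=V\otimes\C[\g]$ with coefficients in $\C[\g]$. Let $\mathbb V^*$ be its contragredient.

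For a sheaf $A$ on $\g$, define the $\W$-modules
$$\Psi(A)=(\mathbb V\otimes_{\C[\g]}A)^G,\qquad\Psi^*(A)=(\mathbb V^*\otimes_{\C[\g]}A)^G .$$
Both functors are exact and faithful.

\begin{prop}\label{verma}
For $\nu\in P_+$ we have $\Psi(A_\nu)\cong M(-\nu)$, and $\Psi^*(A_\nu)$ is the contragredient of $M^\vee(\nu)$. The sheaf $A_\nu$ is generated by its unique copy of $E_\nu$.
\end{prop}

\begin{proof}
We have $\Psi(\tilde A_\nu)=(V\otimes\C[\mathfrak b]\otimes\C_\nu)^B$. Restriction from $\mathfrak b$ to $\h$ gives a map of $\W$-modules
$$\Psi(\tilde A_\nu)\longrightarrow F(-\nu+h).$$
It is injective, since $B\cdot\h$ is dense in $\mathfrak b$, and it preserves the polynomial degree. By Lemma \ref{geom}(a), the two sides are free $\C[\h]$-modules of equal rank at each level $n$. The determinant is homogeneous of degree
$$\delta_n=\sum_{\alpha>0}\sum_{a\ge1}\dim F(-\nu-a\alpha)_{|\nu|^2/2+n}=\sum_{\alpha>0}\sum_{a\ge1}p\bigl(n-a(a+(\nu,\alpha))\bigr).$$
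Since $\delta_0=0$, the top of the Fock module lies in the image. So the natural map factors as
$$M(-\nu+h)\longrightarrow\Psi(\tilde A_\nu)\longrightarrow F(-\nu+h).$$
By Lemma \ref{det}, the determinant of the composite vanishes at $h=0$ to order exactly $\delta_n$. The first map is therefore invertible at $h=0$.

For $\Psi^*$, the target is the contragredient of $F(\nu+h)$. The map to it from the Verma module is the transpose of $F(\nu+h)\to M^\vee(\nu+h)$, whose determinant also vanishes to order $\delta_n$. Finally, $\Psi$ sends the subsheaf generated by $E_\nu$ to a submodule containing the top of $M(-\nu)$. So this subsheaf is all of $A_\nu$.
\end{proof}

\section{The sheaf of a Fock module}

From now on we extend scalars, for sheaves on $\g$ or on $\g\times\h$, to the completion at the origin of the ring of $G$-invariant functions. Every nonempty closed invariant subset then contains the origin. So Nakayama's lemma holds at that point for equivariant coherent sheaves. Put $R=\C[[\h]]$.

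For a $\bar\W$-module $\bar\M$ over $\C$ or $R$, define
$$\Phi(\bar\M)=C(\mathbb V,\bar\M)_0[d+r].$$
This is a bounded complex of equivariant free modules of finite rank on $\g$, respectively on $\g\times\h$. The functor $\Phi$ is exact, and the fibre of $\Phi(\bar\M)$ at $X=0$ is $C(V,\bar\M)_0[d+r]$.

For $\nu\in P_+$ let $\Theta_\nu(Y)=(A_\nu\otimes^L_{\C[\g]}Y)^G$. Proposition \ref{verma} gives
\begin{equation}\label{test}
\Theta_\nu\Phi(\bar\M)=C(M(-\nu),\bar\M)_0[d+r],\qquad
\Theta_\nu\mathbb D\Phi(\bar\M)=C(M^\vee(\nu),\bar\M)_0^*[-d].
\end{equation}

\begin{lemma}\label{detect}
A bounded coherent complex $Y$ with $\Theta_\nu(Y)=0$ for all $\nu\in P_+$ is zero.
\end{lemma}

\begin{proof}
Otherwise, the fibre at the origin of its top cohomology sheaf contains some $E_\nu^*$. The sheaf $A_\nu$ maps onto the skyscraper $E_\nu$ at $0$. So the top cohomology of $\Theta_\nu(Y)$ is nonzero.
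\end{proof}

\begin{prop}\label{dom}
If $\mu\in P$ is dominant, then $\Phi(\bar M^\vee(\mu+h))\cong\tilde A_\mu$. If $\mu$ is antidominant, then $\Phi(\bar M(\mu+h))\cong\tilde A_\mu$.
\end{prop}

\begin{proof}
Let $\mu$ be dominant and $Y=\Phi(\bar M^\vee(\mu+h))$. By Lemma \ref{van}(a), $Y$ has no cohomology in positive degrees.

We first construct a map $f:Y\to\tilde A_\mu$. By adjunction, it suffices to give a $B$-equivariant map $Y|_{\mathfrak b}\to\C[\mathfrak b]\otimes\C_\mu$, where $h$ is the diagonal part of $X\in\mathfrak b$. The nilpotent part of $X$ contributes to $Y^X$ only terms that lower the $T$-weight. So $\mathbb V|_{\mathfrak b}$ has a quotient made of the $F(\nu)$ with $\nu\ge\mu$. For $\nu>\mu$ we have $|\nu|>|\mu|$, and $F(\nu)$ contributes nothing to the complex in weight zero. The corresponding quotient of $Y|_{\mathfrak b}$ is therefore $K$ at the point $(\mu+h,\mu+h)$, tensored with $\C_\mu$. Its differential vanishes by Lemma \ref{K}, and projection to its top term defines $f$.

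The composite of $H^0(f)$ with evaluation at the point $[1,0]\in\tilde\g$ is nonzero. The fibre $E_\mu$ of the sheaf $\tilde A_\mu$ at the origin is irreducible. So $H^0(f)$ is surjective by Nakayama's lemma, and $\Theta_\nu(f)$ is surjective on $H^0$.

By \eqref{test} and Lemmas \ref{van}(b) and \ref{K}, the complex $\Theta_\nu(Y)$ is acyclic unless $-\nu\in\sW\mu$. In that case it is the local ring at $\mu$ of the fibre of the flat map $\h\to\h/\sW$, placed in degree zero. Its dimension is the order of the stabilizer $\sW_\mu$.

By Lemma \ref{geom}(a),(b), the complex $\Theta_\nu(\tilde A_\mu)$ also lies in degree zero. It is the fibre at $0$ of $(\tilde A_\nu\otimes_{\C[\g]}\tilde A_\mu)^G$, a finite graded module over the first copy of $\C[\h]$. Over a regular point of $\h$, this module consists of the invariant sections of the line bundles of weights $\nu+w\mu$, $w\in\sW$, on $G/T$. If $-\nu\in\sW\mu$, its generic rank is thus $|\sW_\mu|$, and so $\dim\Theta_\nu(\tilde A_\mu)\ge|\sW_\mu|$. Hence $\Theta_\nu(f)$ is an isomorphism for every $\nu$. By Lemma \ref{detect}, so is $f$.

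For antidominant $\mu$, repeat the argument with $Y=\mathbb D\Phi(\bar M(\mu+h))$, the family $\mathbb V^*$ and the dominant weight $-\mu$. The vanishing in positive degrees now comes from the first half of Lemma \ref{van}(a) at the origin. The quotient of $Y|_{\mathfrak b}$ is the dual of $K$ at $(\mu+h,\mu+h)$, tensored with $\C_{-\mu}$. By the second formula in \eqref{test}, $\Theta_\nu(Y)$ is acyclic unless $\nu\in\sW\mu$. In that case it is the $\operatorname{Ext}^r_R(-,R)$-dual of the local ring above, so it lies in degree zero and has dimension $|\sW_\mu|$. Thus $Y\cong\tilde A_{-\mu}$, and Lemma \ref{geom}(b) finishes the proof.
\end{proof}

Let $\mathcal P$ be the class of complexes on $\g$ that are iterated extensions of objects $A_\nu[n]$ with $n\ge0$, and also iterated extensions of objects $A_\nu[n]$ with $n\le0$. Here $\nu$ runs over $P$.

\begin{lemma}\label{heart}
(a) For $Y,Y'\in\mathcal P$, the complex $\RHom(Y,Y')$ has no cohomology in negative degrees.

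(b) Let $\bar\M$ have finite length, with highest weights in $P$. Then $\Phi(\bar\M)\in\mathcal P$, and $H^\bullet(V,\bar\M)$ lies in weight zero.
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{geom}(b). For (b) it suffices to treat $\bar L(\mu)$, by induction on $|\mu|$. There are exact sequences
\begin{equation}\label{seq}
0\to\bar\M'\to\bar M(\mu)\to\bar L(\mu)\to0,\qquad0\to\bar L(\mu)\to\bar M^\vee(\mu)\to\bar\M''\to0,
\end{equation}
where the composition factors of $\bar\M'$ and $\bar\M''$ have highest weights of smaller norm. Together with Proposition \ref{dom} at $h=0$, they give the two required presentations of $\Phi(\bar L(\mu))$.

For $n\ne0$, the complex $C(M(-\nu),\bar M^\vee(\mu))_n$ is acyclic by Lemmas \ref{van}(b) and \ref{K}. By Lemma \ref{detect}, so is the completion of $C(\mathbb V,\bar M^\vee(\mu))_n$, and hence its fibre at $0$. The second sequence gives the last claim.
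\end{proof}

\begin{theorem}\label{fock}
For every $\mu\in P$ we have $\Phi(\bar F(\mu+h))\cong\tilde A_\mu$.
\end{theorem}

\begin{proof}
Put $Y=\Phi(\bar F(\mu+h))$. We first show that $Y$ and $\tilde A_\mu$ become isomorphic after localization at any height one prime $\mathfrak p$ of $R$. Choose $\alpha>0$ so that no root other than $\pm\alpha$ lies in $\mathfrak p$.

Suppose $(\mu,\alpha)\ge0$. By Lemma \ref{det}, the map $\bar F(\mu+h)\to\bar M^\vee(\mu+h)$ is invertible over $R_{\mathfrak p}$. Choose $w$ with $w\mu$ dominant and $w\alpha>0$. Since $\bar M^\vee(\mu+h)=\bar M^\vee(w\mu+wh)$, Proposition \ref{dom} identifies $Y$ with $(1\times w)^*\tilde A_{w\mu}$ over $R_{\mathfrak p}$. Lemma \ref{geom}(c) does the same for $\tilde A_\mu$. If $(\mu,\alpha)<0$, use the map from $\bar M(\mu+h)$, and choose $w$ with $w\mu$ antidominant.

Now let $Y_1,Y_2\in\{Y,\tilde A_\mu\}$. Their restrictions to $h=0$ belong to $\mathcal P$, so they are supported on the nilpotent cone. The reduction of the equivariant complex $R\Hom(Y_1,Y_2)$ at $h=0$ therefore has finite-dimensional cohomology. By completeness, $R\Hom(Y_1,Y_2)$ has finitely generated cohomology over $R$. By Lemma \ref{heart}(a), its minimal free model lies in degrees $\ge0$. So $\Hom(Y_1,Y_2)$ is the kernel of a map of finite free $R$-modules, and is reflexive.

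Over the fraction field of $R$, both objects are the same line bundle on a closed orbit $G/T$. Hence this module has rank one. As $R$ is factorial, it is free.

Let $u:Y\to\tilde A_\mu$ and $v:\tilde A_\mu\to Y$ be generators. Both endomorphism rings equal $R$. Over each $R_{\mathfrak p}$ some multiples of $u$ and $v$ are mutually inverse. So $uv$ and $vu$ lie in no height one prime, and they are units.
\end{proof}

We can now state the main result.

\begin{theorem}\label{mainthm}
Let $\g$ be simply-laced, and let $j$ be any BRST current, normalized as at the end of Section 3. For every $\mu\in P$ and $n\in\Z$ there is an isomorphism of $G$-modules
$$\bigoplus_{\nu\in P}H^n\bigl(F(\nu),\bar F(\mu)\bigr)\cong\bigoplus_{p+q=n}H^q\bigl(G/B,\ {\textstyle\bigwedge^p}(\g/\n)\otimes\mathcal L_{\mu-2\rho}\bigr).$$
The summand $\nu$ on the left is the weight space of weight $\nu$. In particular, \eqref{main} holds.
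\end{theorem}

\begin{proof}
Restrict Theorem \ref{fock} to $h=0$ and $X=0$, and apply Lemmas \ref{heart}(b) and \ref{geom}(d). All weights on the right lie in $\mu+P_0$. The projection $G/N\to G/B$ is a $T$-torsor, and $T_{G/N}$ is the pullback of the bundle $\g/\n$. Summing over $\mu$ gives \eqref{main}.
\end{proof}

\section{The ground ring and the modified regular representation}

The cohomology $H^\bullet(\mathfrak C)$ is a vertex superalgebra concentrated in weight zero. It is therefore a supercommutative associative algebra under the product $u_{(-1)}u'$.

\begin{theorem}
The algebra $H^0(\mathfrak C)$ is isomorphic to $\C[G/N]$.
\end{theorem}

\begin{proof}
By Theorem \ref{mainthm}, $H^0(\mathfrak C)=\bigoplus_{\lambda\in P_+}E_\lambda$, with $E_\lambda$ occurring at $\mu=\lambda+2\rho$. Lift each $E_\lambda$ equivariantly to cocycles of weight zero, and let $x_\lambda$ be the highest weight vector. It suffices to show that no product $x_\lambda x_{\lambda'}$ is exact.

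For $u\in\mathfrak C\otimes\Lambda$ of weight zero, let $u^X$ be the constant term of $Y^X(u,z)$. Let $Q^X$ be the twisted differential. Then
$$[Q^X,u^X]=(Qu)^X .$$
Indeed, for $X\in\h$ this is the commutator formula in the twisted module of [Li], with a common factor $z^{X_{(0)}}$ removed. The general case follows by equivariance and density. So our cocycles define a morphism
$$E_\lambda\otimes\Phi(\bar F(2\rho))\to\Phi(\bar F(\lambda+2\rho)),\qquad\text{that is,}\qquad E_\lambda\otimes A_{2\rho}\to A_{\lambda+2\rho}.$$
It is nonzero, because at $X=0$ it sends $u\otimes\mathbf 1$ to $u$.

The source is generated by $E_\lambda\otimes E_{2\rho}$, and all constituents of the target have highest weight $\ge\lambda+2\rho$. So the Cartan component maps onto the generating copy of $E_{\lambda+2\rho}$. Let $t_\nu$ be the vector of ghost number $d+r$ in the lowest weight subcomplex of $C(F(\nu),\bar F(\nu))$. Passing to the top cohomology of the fibres at $0$, we find that $x_{\lambda(-1)}t_{2\rho}\neq0$.

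The $x_\lambda$ lie in the subalgebra $\bigoplus_{\lambda\in P}C(F(\lambda),\bar F(\lambda+2\rho))$, whose lattice is isotropic. For every $\nu\in\h$, this subalgebra acts on $\bigoplus_{\lambda\in P}C(F(\nu+\lambda),\bar F(\nu+\lambda))$. This module has no negative weights, and $Q$ vanishes on its weight zero part by Lemma \ref{K}. Up to signs from the lattice cocycle,
$$x_{\lambda(-1)}t_\nu=a_\lambda(\nu)\,t_{\nu+\lambda},$$
where $a_\lambda$ is a polynomial with $a_\lambda(2\rho)\ne0$. In the absence of negative weights, the $(-1)$-st mode of $x_\lambda x_{\lambda'}$ acts on weight zero as $x_{\lambda(-1)}x_{\lambda'(-1)}$. It multiplies $t_\nu$ by $\pm a_\lambda(\nu+\lambda')a_{\lambda'}(\nu)$, which is a nonzero polynomial. An exact element would act by zero.
\end{proof}

\begin{theorem}
For $\lambda,\nu\in P_+$ we have
$$H^n\bigl(L(\nu),\bar L(\lambda+2\rho)\bigr)\cong\Hom_G\bigl(E_\nu,\ E_\lambda\otimes{\textstyle\bigwedge^n}\g\bigr).$$
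In particular, \eqref{reg} holds.
\end{theorem}

\begin{proof}
Put $\mu=\lambda+2\rho$ and $Y=\Phi(\bar L(\mu))$. Let $S$ be the skyscraper $E_\lambda$ at $0$, placed in degree $d$. We show that $Y\cong S$.

For $\mu'\in P_+$, Proposition \ref{dom} and Lemma \ref{geom}(d) show that $H^n(V,\bar M^\vee(\mu'))$ vanishes for $n<0$ and equals $E_{\mu'-2\rho}$ for $n=0$. Likewise $H^n(V,\bar M(\mu'))$ vanishes for $n>\dim\g$ and equals $E_{\mu'-2\rho}$ for $n=\dim\g$. Here $E_{\mu'-2\rho}=0$ if $\mu'-2\rho$ is not dominant. By induction with \eqref{seq}, $H^\bullet(V,\bar L(\mu))$ lies in degrees $0,\dots,\dim\g$ and contains $E_\lambda$ at both ends.

Since $\dim\g=2d+r$, this has two consequences. First, $Y$ lies in degrees $\le d$, and its $d$-th cohomology maps onto the skyscraper. Second, the local cohomology $R\Gamma_{\{0\}}Y$ lies in degrees $\ge d$, and its $d$-th cohomology contains the skyscraper. We obtain a nonzero composite $Y\to S\to R\Gamma_{\{0\}}Y$. Its image in $\operatorname{End}Y$ is nonzero. Indeed, the kernel of $\Hom(Y,R\Gamma_{\{0\}}Y)\to\operatorname{End}Y$ comes from $\operatorname{Ext}^{-1}(Y,Y)$ on $\g\setminus\{0\}$, which vanishes by Lemma \ref{heart}(a).

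By the same lemma and \eqref{seq}, $\operatorname{End}Y$ embeds in $\Hom(A_{w_0\mu},A_\mu)$, where $w_0$ is the longest element of $\sW$. By Lemma \ref{geom}(b) and \eqref{test}, this space is $H^d(M(\mu),\bar M^\vee(\mu))=\C$. Hence $Y$ is a direct summand of $S$, and so $Y\cong S$.

Taking the fibre at $0$ gives $H^n(V,\bar L(\mu))=E_\lambda\otimes\bigwedge^n\g$. Now use \eqref{dec}. Formula \eqref{reg} follows from the Peter--Weyl theorem.
\end{proof}

\section{Existence of BRST currents}

\begin{prop}\label{exist}
A BRST current in the sense of Definition \ref{brst} exists.
\end{prop}

We split a contractible system of free fields off the BRST complex of $\hat\g$. This is a chiral form of Losev's decomposition theorem [Lo], and it is suggested by the comparison of $G/G$ models with $\W$-strings in [ASY].

Let $U$ be a finite-dimensional superspace with a nondegenerate even skew-supersymmetric form. Let $\mathcal F(U)$ be the free field algebra with brackets $[a_\xi b]=(a,b)$. As a space it is the polynomial superalgebra in the $\partial^nu$, $u\in U$. We denote the polynomial degree by $\mathsf N$.

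A \emph{deformation} $\mathcal A$ is a compatible system of vertex superalgebras $\mathcal A/\epsilon^n$, free over $\C[\epsilon]/\epsilon^n$. Identities in $\mathcal A$ are meant modulo each power of $\epsilon$. Our deformations will be graded by weight, ghost number and degree, with $\deg\epsilon=1$. The constructions in the next two lemmas respect these gradings.

\begin{lemma}\label{darboux}
Let $U$ be even, and let $\mathcal A/\epsilon=\mathcal F(U)\otimes\mathcal B_0$. Then this decomposition lifts to $\mathcal A=\mathcal F(U)\otimes\mathcal B$, where $\mathcal B$ is a deformation of $\mathcal B_0$.
\end{lemma}

\begin{proof}
Suppose a lift of $U$ satisfies $[a_\xi b]\equiv(a,b)+\epsilon^n\sigma_\xi(a,b)$ modulo $\epsilon^{n+1}$. The Jacobi identity gives, in $\mathcal A/\epsilon$,
\begin{equation}\label{jac}
[u_\xi\sigma_\eta(a,b)]=[a_\eta\sigma_\xi(u,b)]+[\sigma_\xi(u,a)_{\xi+\eta}b].
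\end{equation}
This identity and skew-symmetry hold separately for each $\mathsf N$-homogeneous part of $\sigma$.

Choose bases with $(u^i,u_{i'})=\delta_{ii'}$. Write $\langle u,\sum\xi^mf_m\rangle=\sum(\partial^mu)f_m$. Then
$$\partial\langle u,f(\xi)\rangle=\langle u,(\xi+\partial)f(\xi)\rangle,\qquad\sum_i\langle u_i,[u^i{}_\xi f]\rangle=\mathsf Nf .$$
Put $\tau(b)=\sum_i\langle u_i,\sigma_\xi(u^i,b)\rangle$. The Leibniz rule and skew-symmetry give
\begin{align*}
[a_\eta\tau(b)]&=\sigma_\eta(a,b)+\textstyle\sum_i\langle u_i,[a_\eta\sigma_\xi(u^i,b)]\rangle,\\
[\tau(a)_\eta b]&=\sigma_\eta(a,b)+\textstyle\sum_i\langle u_i,[\sigma_\xi(u^i,a)_{\xi+\eta}b]\rangle .
\end{align*}
By \eqref{jac}, the sum is $(\mathsf N+2)\sigma_\eta(a,b)$. So we remove $\sigma$ by subtracting $\epsilon^n(\mathsf N+1)^{-1}\tau(a)$ from the lift of $a$. By induction, $\mathcal F(U)$ lifts.

The modes $u_{(m)}$, $m\ge0$, are locally nilpotent modulo $\epsilon$, hence modulo each power of $\epsilon$. The usual argument for modules over a Weyl algebra then gives $\mathcal A=\mathcal F(U)\otimes\mathcal B$, where $\mathcal B$ is the commutant.
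\end{proof}

\begin{lemma}\label{morse}
Let $y_i$ be a basis of a Lagrangian subspace of a symplectic space $U^0$. Let $U$ be the sum of $U^0$ and the span of dual odd generators $b_i,c^i$, and put $j_U=\sum c^iy_i$. Let $j\in\mathcal F(U)\otimes\mathcal B$ be odd, with $j_{(0)}j$ a total derivative. Suppose that $j\equiv j_U+j_0$ modulo $\epsilon$, where $j_0\in\mathcal B/\epsilon$.

Then an automorphism carries $j$ to $j_U+j'$ up to a total derivative. Here $j'\in\mathcal B$ lifts $j_0$ and $j'_{(0)}j'\in\partial\mathcal B$, and the automorphism is the identity modulo $\epsilon$.
\end{lemma}

\begin{proof}
The operator $j_{U(0)}$ is acyclic on $U$. Extend a contracting homotopy to a derivation of the polynomial algebra commuting with $\partial$, and divide it by $\mathsf N$. We get an operator $H$ on the part of $\mathcal F(U)\otimes\mathcal B$ where $\mathsf N>0$.

Suppose that $j=j_U+j'+\epsilon^ny$ up to a total derivative, with $n\ge1$, $j'\in\mathcal B$ and $y$ in the part $\mathsf N>0$. Put $D=(j_U+j')_{(0)}$, so that $DH+HD=1$ on that part. We compute modulo total derivatives and $\epsilon^{n+1}$. Since $j_{U(0)}j_U=0$, the component of $j_{(0)}j$ with $\mathsf N>0$ is $2\epsilon^nDy$, which must vanish. Hence $\epsilon^ny\equiv\epsilon^nDHy$. The automorphism $\exp(\epsilon^n(Hy)_{(0)})$ sends $j$ to $j-\epsilon^nDHy$, and so removes this term. Iterate. The component of $j_{(0)}j$ with $\mathsf N=0$ gives the condition on $j'$.
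\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Let $(e,2x,f)$ be a principal $\mathfrak{sl}_2$-triple, with $x$-grading $\g=\bigoplus\g_t$, and put $\chi=(f,\,\cdot\,)$. We have $\g=\mathfrak m\oplus\g^f$, where $\mathfrak m=[e,\g]$. The form $\chi([a,b])$ has radical $\g^f$ and is symplectic on $\mathfrak m$. The subspace $\g_{>0}\subset\mathfrak m$ is Lagrangian.

Take currents $J_a$, $\bar J_a$ of levels $k=1-h^\vee$ and $-k-2h^\vee$, and ghosts $b_a,c^a$. For $a\in\g_t$, give $J_a,\bar J_a,b_a$ the weight $1-t$, and give $c^a$ the weight $t$. Multiply each of $J_a-\chi(a)$, $\bar J_a+\chi(a)$, $b_a$, $c^a$ by $\epsilon^{2w-1}$, where $w$ is its weight. Denote the rescaled currents by $v_a,\bar v_a$, and keep the names of the ghosts. Then
$$[v_a{}_\xi v_b]=\chi([a,b])+\epsilon v_{[a,b]}+\epsilon^2k\,\xi\,(a,b),$$
and similarly for $\bar v_a$ with $-\chi$. By Lemma \ref{darboux}, the deformation generated by the $v_a$ is $\mathcal F(\mathfrak m)\otimes\mathcal B$. Here $\mathcal B/\epsilon$ is the commutative vertex algebra freely generated by the $v_a$, $a\in\g^f$.

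We identify $\mathcal B$. The Drinfeld--Sokolov current is $\sum_{a\in\g_{>0}}c^av_a$ plus $\epsilon$ times a cubic ghost term. Apply Lemma \ref{morse} to it, with $U^0=\mathfrak m$. Since $\mathcal B$ has ghost number zero, $j'=0$. So the Drinfeld--Sokolov cohomology modulo $\epsilon^n$ is the vertex algebra $\mathcal B/\epsilon^n$.

By [KW, Theorem 4.1], $\W$ is freely generated by cocycles $W_a$, $a\in\g^f$. Each is a differential polynomial in the ghost-corrected currents of $\g_{\le0}$, and its linear term without derivatives is the current of $a$. By \eqref{deg}, we have $\epsilon^{2w-1}W_a\equiv v_a$ modulo $\epsilon$. These cocycles define a homomorphism to $\mathcal B$ from the Rees algebra of $\W$ for the filtration \eqref{deg}. It is an isomorphism modulo $\epsilon$, hence modulo each power of $\epsilon$. In the same way, the commutant $\bar{\mathcal B}$ is the completed Rees algebra of $\bar\W$.

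The total level is $-2h^\vee$. So the BRST current $j_\g$ of the diagonal $\hat\g$ has the property that $j_{\g(0)}j_\g$ is a total derivative [FGZ]. It has weight one and degree zero, and
$$j_\g\equiv\sum_{a\in\mathfrak m}c^a(v_a+\bar v_a)+\sum_{a\in\g^f}c^a(v_a+\bar v_a)\pmod\epsilon,$$
with sums over homogeneous bases. Apply Lemma \ref{morse} to the diagonal Lagrangian in $\mathfrak m\oplus\bar{\mathfrak m}$, where $\bar{\mathfrak m}$ carries the opposite form. The ghosts of $\g^f$ generate $\Lambda$. We obtain $j'\in\mathcal B\otimes\bar{\mathcal B}\otimes\Lambda$ of weight one, ghost number one and degree zero. It reduces to the second sum, and $j'_{(0)}j'$ is a total derivative.

The weight spaces of $\W\otimes\bar\W\otimes\Lambda$ are finite-dimensional. By \eqref{deg}, a monomial of $j'$ with $a$ factors and $m$ derivatives occurs with the single power $\epsilon^{a+2m-2}$. So $j'$ is a polynomial in $\epsilon$, and its value at $\epsilon=1$ is a BRST current.
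\end{proof}

\end{document}
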